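\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\SM}{\mathcal{SM}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\stat}[2]{\medskip\noindent{\sc #1.}\quad{\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\quad}

\begin{document}

\title{\bf Singular Braids and Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that for every $n$ the singular braid group on $n$
strands, and with it the singular braid monoid of Baez and Birman, has a
faithful representation by real orthogonal matrices of finite size. The
singular Artin groups and monoids of all spherical types are shown to be
linear too. Singular crossings are represented by products of
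reflections, each built from one cup and one cap. The form that pairs
cups with caps comes from Kronecker products of Lawrence--Krammer
matrices.
\end{abstract}

\section{Introduction}

Singular braids, in which two strands may meet in a double point, were
introduced by Baez and Birman for the study of Vassiliev invariants (see
\cite{Ba92} and \cite{Bi93}). Those on $n$ strands form a monoid $\SM_n$,
which embeds in a group $\SG_n$ (see \cite{FKR98}), and which contains the
braid group $\B_n$. Bigelow and Krammer proved that $\B_n$ is linear (see
\cite{Bi01} and \cite{K02}), and it is a natural question whether the same
holds for $\SM_n$ and $\SG_n$. In this paper we answer it affirmatively
for every $n\geq 2$. More precisely, we show that
\[
\SG_n \text{ is isomorphic to a subgroup of } \mathrm{O}(8d^5+2d),
\quad\text{where } d=n(n-1)/2.
\]
We show also that the singular Artin group of every spherical type is
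isomorphic to a group of real matrices.

For three strands, Dasbach and Gemein found a faithful representation of
the monoid that extends the Burau representation (see \cite{DG00}). For
arbitrary $n$, the Lawrence--Krammer representation has been extended to
singular braids in \cite{BCK24}. Paris proved Birman's conjecture, which
embeds $\SM_n$ in the group ring of $\B_n$, a ring of infinite rank (see
\cite{P04}). As far as we know, no finite-dimensional representation of
$\SM_n$ or $\SG_n$ has been proved faithful for any $n\geq 4$.

Our method resembles the treatment of Temperley--Lieb monoids by Do\v sen
and Petri\'c in \cite{DP03}. There a generator $h$ is a cup composed with a
cap, cups and caps become matrices through the self-adjunction of the
Kronecker product, and crossings become matrices $\alpha h+\beta I$. Words
are controlled by a normal form in which two occurrences of a generator are
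always separated by a neighbouring generator. Our scheme is similar, but we
take cups and caps for all the infinitely many arcs in a punctured disk. To
fit them into one finite-dimensional space we use the fact that the trace
of a commutator $aba^{-1}b^{-1}$ is a contraction of the two Kronecker
products $a\otimes a^{-1}$ and $b\otimes b^{-1}$. Faithfulness, which in
\cite{DP03} comes from a maximality theorem, will come here from the degree
of a polynomial.

Several ingredients are borrowed. The decomposition of $\SG_n$ as a
semidirect product is due to Paris, and for other types to Godelle and
Paris (see \cite{P04} and \cite{GP05}). Our reflections imitate Tits'
representation of Coxeter groups, and the use of two reflections for one
generator of infinite order goes back to \cite{HW99} and \cite{DJ00}.
Detecting reduced words by a transcendental parameter is familiar from
\cite{S79}. Shrinking Tits' form until it becomes definite is an
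observation of Agol. These devices give finite-dimensional representations
when there are finitely many reflections. What we add is a form of finite
rank on an infinite set of reflections, invariant under the braid group.

The results we take from the literature are stated where they are needed,
in Sections 2, 7 and 9. The rest is linear algebra.

We first present our monoids and groups by generators and relations, and
describe them in terms of partially commutative groups. Next we isolate the
data, called a {\it frame}, from which cups and caps can be made, and we
prove that every frame yields a faithful representation. In the last three
sections we construct frames: an explicit one for braids, and then one for
every linear group without unipotent elements. The result on $\SG_n$ is
complete at the end of Section 7.

\medskip
\noindent{\sc Contents}
\begin{tabbing}
1. \hspace{1em} \= {\it Introduction}\\
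2. \> {\it The monoids $\SM$ and the groups $\SG$}\\
3. \> {\it Normal forms in $A(X)$}\\
4. \> {\it $\SG$ is a semidirect product}\\
5. \> {\it Frames, cups and caps}\\
6. \> {\it The faithfulness of $\rho_z$}\\
7. \> {\it Representing $\SG_n$ in orthogonal matrices}\\
8. \> {\it Frames for groups without unipotents}\\
9. \> {\it Representing $\SG$ in real matrices}\\
\> {\it References}
\end{tabbing}

\section{The monoids $\SM$ and the groups $\SG$}

Let $(m_{st})$ be a Coxeter matrix over a finite set $S$. We assume
throughout that it is of {\it spherical type}, which means that its Coxeter
group is finite. Let $\Pi(u,v;k)$ be the alternating word $uvu\ldots$ of
length $k$.

The {\it singular Artin monoid} $\SM$ has the generators $\sigma_s$,
$\sigma_s^{-1}$ and $\tau_s$ for $s\in S$. Its equations are the following,
where $s\neq t$ and $m=m_{st}$, and where $s'$ is $s$ for $m$ even and $t$
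for $m$ odd:
\[
\begin{array}{ll}
(\sigma) & \sigma_s\sigma_s^{-1}=\sigma_s^{-1}\sigma_s=1,\\[.1cm]
(\sigma\sigma) & \Pi(\sigma_s,\sigma_t;m)=\Pi(\sigma_t,\sigma_s;m),\\[.1cm]
(\sigma\tau\,1) & \sigma_s\tau_s=\tau_s\sigma_s,\\[.1cm]
(\sigma\tau\,2) & \tau_s\,\Pi(\sigma_t,\sigma_s;m-1)
 =\Pi(\sigma_t,\sigma_s;m-1)\,\tau_{s'},\\[.1cm]
(\tau\tau) & \tau_s\tau_t=\tau_t\tau_s,\quad\text{for } m=2.
\end{array}
\]
The {\it singular Artin group} $\SG$ is the group with the same
presentation. The {\it Artin group} $\B$ is given by the generators
$\sigma_s$ and the equations $(\sigma\sigma)$.

Take $S=\{1,\ldots,n-1\}$, with $m_{ij}=3$ for $|i-j|=1$ and $m_{ij}=2$ for
$|i-j|\geq 2$. Then $\SM$, $\SG$ and $\B$ are the singular braid monoid
$\SM_n$, the singular braid group $\SG_n$ and the braid group $\B_n$.

We rely on two known facts.

\stat{Embedding}{The natural homomorphism from $\SM$ to $\SG$ is one-one.}

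\stat{FRZ Property}{For every $\alpha\in\SM$ and $s,t\in S$, if
$\alpha\sigma_s=\sigma_t\alpha$, then $\alpha\tau_s=\tau_t\alpha$.}

\noindent For braids these are proved in \cite{FKR98} and \cite{FRZ96}
respectively. For all spherical types both are in \cite{GP05} (see also
\cite{C00}). Because of the first, it is enough to represent $\SG$
faithfully.

\section{Normal forms in $A(X)$}

Let $G$ be a group, and let $X\subseteq G$ be closed under conjugation. The
group $A(X)$ has a generator $x_a$ for every $a\in X$, and the equations
\[
x_ax_b=x_bx_a,\quad\text{whenever } ab=ba \text{ in } G.
\]
The group $G$ acts on $A(X)$, and in the semidirect product
$A(X)\rtimes G$ we have $gx_ag^{-1}=x_{gag^{-1}}$. (This is a graph-wreath
product in the sense of \cite{KM16}.)

A term $x_{a_1}^{k_1}\ldots x_{a_m}^{k_m}$ is in {\it normal form} when no
$k_i$ is $0$ and, whenever $i<j$ and $a_i=a_j$, some $a_l$ with $i<l<j$
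does not commute with $a_i$.

\stat{Normal Form Lemma}{Every element of $A(X)$ other than $1$ is equal
to a nonempty term in normal form.}

\pf Take a term for this element with $m$ as small as possible. Then
$m\geq 1$, and no exponent is $0$. Suppose $i<j$, $a_i=a_j$, and all the
$a_l$ in between commute with $a_i$. Then the $i$-th and $j$-th factors can
be brought together and merged, which makes $m$ smaller.
\qed

A {\it letter} is a pair $(a,i)$ with $a\in X$ and $i\in\{0,1\}$. The
letters $(a,0)$ and $(a,1)$ are {\it twins}. Two letters $(a,i)$ and
$(b,j)$ are {\it linked} when they are twins or $ab\neq ba$. So two letters
are either equal, or linked, or have distinct commuting first coordinates.
The group $G$ acts on letters by conjugating the first coordinate.

A word in letters is {\it separated} when between any two occurrences of a
letter there is a letter linked with it. (Compare \cite{DP03}, Section 10,
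Remark 2.) To {\it spell} a term, replace each factor $x_a^k$ by
$((a,0)(a,1))^k$ if $k>0$, and by $((a,1)(a,0))^{-k}$ if $k<0$.

\stat{Remark 1}{The spelling of a term in normal form is separated.}

\noindent Indeed, two occurrences of a letter within one factor have its
twin between them. Two occurrences in different factors have between them a
factor whose letters are linked with it, by the definition of normal form.

\section{$\SG$ is a semidirect product}

In this section $X$ is the set of all conjugates in $\B$ of the generators
$\sigma_s$. The following lemma is the group version of the decompositions
in \cite{P04} and \cite{GP05}. We include its short proof.

\stat{Isomorphism Lemma}{The group $\SG$ is isomorphic to
$A(X)\rtimes\B$.}

\pf Put $\delta(\sigma_s)=\sigma_s$ and $\delta(\tau_s)=x_{\sigma_s}$. For
$w=\Pi(\sigma_t,\sigma_s;m-1)$ the equation $(\sigma\sigma)$ says that
$w^{-1}\sigma_sw=\sigma_{s'}$, and so $\delta$ respects
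$(\sigma\tau\,2)$. It clearly respects the other equations, and hence it is
a homomorphism from $\SG$ to $A(X)\rtimes\B$.

For $a=g\sigma_sg^{-1}$ with $g\in\B$, let $\tau(a)$ be the element
$g\tau_sg^{-1}$ of $\SM$. If also $a=h\sigma_th^{-1}$, then the FRZ
Property for $\alpha=h^{-1}g$ gives $g\tau_sg^{-1}=h\tau_th^{-1}$. So
$\tau(a)$ depends only on $a$, and $g\tau(a)g^{-1}=\tau(gag^{-1})$ for every
$g\in\B$. By conjugating the FRZ Property, we find that every element of
$\SM$ that commutes with some $b\in X$ commutes with $\tau(b)$.

Suppose $a,b\in X$ commute. Then $b$ commutes with $\tau(a)$, and therefore
$\tau(a)$ commutes with $\tau(b)$. So there is a homomorphism from
$A(X)\rtimes\B$ to $\SG$ that sends $x_a$ to $\tau(a)$ and $\sigma_s$ to
$\sigma_s$. On generators it is inverse to $\delta$.
\qed

\section{Frames, cups and caps}

We return to an arbitrary $G$ and $X$. A {\it frame} for $X$ consists of
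\begin{itemize}
\item a finite-dimensional real vector space $E$ with a linear action of
$G$,
\item two symmetric bilinear forms $D$ and $K$ on $E$, invariant under $G$,
\item a map $v:X\to E$ with $v(gag^{-1})=g\,v(a)$,
\end{itemize}
subject to three conditions. With $D(a,b)$ and $K(a,b)$ standing for
$D(v(a),v(b))$ and $K(v(a),v(b))$, these are:
\[
\begin{array}{ll}
(f1) & D(a,b)\geq 0 \text{ and } D(a,a)=1,\\[.1cm]
(f2) & D(a,b)=0, \text{ if } ab=ba \text{ and } a\neq b,\\[.1cm]
(f3) & K(a,b)=0 \text{ if } ab=ba,\text{ and } K(a,b)>0
 \text{ if } ab\neq ba.
\end{array}
\]
The frame is {\it definite} when $D$ is positive definite on $E$.

Given a frame, let $E'=E\otimes\R^2$, where $\R^2$ has the basis $e_0,e_1$.
Let $\lambda(g)$ be the action of $g\in G$ on $E'$ through the first
factor. Define invariant symmetric forms $D'$ and $K'$ on $E'$ by
\[
\begin{array}{ll}
D'(u\otimes e_i,w\otimes e_i)=D(u,w), &
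K'(u\otimes e_i,w\otimes e_i)=K(u,w),\\[.1cm]
D'(u\otimes e_i,w\otimes e_{1-i})=0, &
K'(u\otimes e_i,w\otimes e_{1-i})=K(u,w)+D(u,w).
\end{array}
\]
For a real parameter $z$ let
\[
\beta_z=D'-zK'.
\]
To the letter $y=(a,i)$ we assign the vector $v_y=v(a)\otimes e_i$. We write
$\beta_z(y,y')$ for $\beta_z(v_y,v_{y'})$, and likewise for $K'$. From
$(f1)$--$(f3)$ we read off the following.

\stat{Remark 2}{For all letters $y$ and $y'$ we have $K'(y,y')\geq 0$, and
$K'(y,y')>0$ iff $y$ and $y'$ are linked. Moreover $\beta_z(y,y)=1$, and
$\beta_z(y,y')=0$ when $y$ and $y'$ are distinct and not linked.}

Each letter $y$ now has a {\it cap} $\gamma_y:\R\to E'$ and a {\it cup}
$\varphi_y:E'\to\R$, given by
\[
\gamma_y(1)=v_y,\qquad \varphi_y(u)=\beta_z(v_y,u).
\]
Then $\varphi_y\gamma_{y'}$ is the scalar $\beta_z(y,y')$. Put
\[
h_y=\gamma_y\varphi_y,\qquad r_y=I-2h_y .
\]
In a fixed basis of $E'$, these are matrices whose entries are polynomials
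in $z$. By Remark 2 they satisfy equations of the Temperley--Lieb kind:
\[
\begin{array}{ll}
(h1) & h_yh_y=h_y,\\[.1cm]
(h2) & h_yh_{y'}=0,\quad\text{for $y$ and $y'$ distinct and not linked.}
\end{array}
\]
Finally, define
\[
\rho_z(x_a)=r_{(a,0)}\,r_{(a,1)},\qquad \rho_z(g)=\lambda(g)
\quad\text{for } g\in G.
\]

\stat{Soundness Lemma}{For every real $z$, the map $\rho_z$ extends to a
representation of $A(X)\rtimes G$ on $E'$ that preserves $\beta_z$.}

\pf By $(h1)$ we have $r_yr_y=I$. Since $\beta_z(y,y)=1$, the matrix $r_y$
is the reflection in $v_y$ with respect to $\beta_z$, and so it preserves
$\beta_z$. If $a$ and $b$ are distinct and commute, then by $(h2)$ each
$r_{(a,i)}$ commutes with each $r_{(b,j)}$. Hence $\rho_z(x_a)$ commutes
with $\rho_z(x_b)$. The matrix $\lambda(g)$ preserves $\beta_z$ and sends
$v_y$ to $v_{gy}$. So $\lambda(g)r_y\lambda(g)^{-1}=r_{gy}$, which gives the
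equations of the semidirect product.
\qed

Note that if a term of $A(X)$ has the spelling $y_1\ldots y_m$, then its
image under $\rho_z$ is $r_{y_1}\ldots r_{y_m}$.

\section{The faithfulness of $\rho_z$}

The next lemma is the only place where the signs in $(f1)$ and $(f3)$
matter. They keep leading terms from cancelling.

\stat{Key Lemma}{If $y_1\ldots y_m$ is a nonempty separated word, then the
matrix $P(z)=r_{y_1}\ldots r_{y_m}$ is not constant as a function of $z$.}

\pf Call a sequence of indices $i_1<\ldots<i_l$ a {\it chain} of length $l$
when $y_{i_p}$ is linked with $y_{i_{p+1}}$ for every $p<l$. Let $k\geq 1$
be the greatest length of a chain, and fix a chain of that length. Let $u$
be the twin of its first letter, and $w$ the twin of its last letter.
Consider the polynomial
\[
f(z)=\beta_z(v_u,P(z)v_w).
\]
If $P(z)$ were constant, $f$ would have degree at most $1$. We will show
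that its coefficient at $z^{k+1}$ is not $0$.

By expanding the product of the matrices $I-2\gamma_{y_i}\varphi_{y_i}$, we
find that $f(z)$ is $\beta_z(u,w)$ plus the sum of the terms
\[
(-2)^l\,\beta_z(u,y_{i_1})\,\beta_z(y_{i_1},y_{i_2})\ldots
\beta_z(y_{i_{l-1}},y_{i_l})\,\beta_z(y_{i_l},w),
\]
taken over all $l\geq 1$ and all $i_1<\ldots<i_l$.

Take a term that is not $0$. By Remark 2, in each of the $l-1$ pairs
$(y_{i_p},y_{i_{p+1}})$ the two letters are either equal or linked. Let $e$
be the number of pairs of equal letters. The factors belonging to these
pairs are $1$, so the degree of the term is at most $l+1-e$. Our word is
separated, so between the two indices of each such pair we can insert an
index whose letter is linked with both. This produces a chain of length
$l+e$, and hence $l+e\leq k$. The degree of the term is therefore at most
$k+1-2e$. It can be $k+1$ only if $e=0$ and $l=k$, that is, only if
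$i_1<\ldots<i_l$ is a chain of length $k$.

It follows that the coefficient of $f$ at $z^{k+1}$ is
\[
-2^k\sum K'(u,y_{i_1})\,K'(y_{i_1},y_{i_2})\ldots
K'(y_{i_{k-1}},y_{i_k})\,K'(y_{i_k},w),
\]
where the sum is over all chains of length $k$. By Remark 2 no summand is
negative, and the summand of the chain we fixed is positive.
\qed

Let $\pi$ be a faithful representation of $G$ by real matrices of size
$N$. We regard it as a representation of $A(X)\rtimes G$ that is trivial on
$A(X)$.

\stat{Faithfulness of $\rho_z\oplus\pi$}{Let $G$ be countable, and let $X$
have a frame on the space $E$. For all but countably many real $z$, the
representation $\rho_z\oplus\pi$ of $A(X)\rtimes G$, whose dimension is
$2\dim E+N$, is faithful. If the frame is definite and $\pi$ is orthogonal,
then $A(X)\rtimes G$ is isomorphic to a subgroup of
$\mathrm{O}(2\dim E+N)$.}

\pf The kernel of $\pi$ is $A(X)$, so we need only consider elements
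$t\neq 1$ of $A(X)$. By the Normal Form Lemma, Remark 1 and the Key Lemma,
$\rho_z(t)$ is a nonconstant polynomial matrix in $z$. So $\rho_z(t)=I$ for
only finitely many $z$. As $A(X)$ is countable, this excludes only countably
many values of $z$ altogether.

If the frame is definite, then $D'$ is positive definite, and so is
$\beta_z$ for all $z$ in an interval around $0$. Choose in this interval a
value that is not excluded. By the Soundness Lemma, $\rho_z$ is then
orthogonal with respect to $\beta_z$.
\qed

\section{Representing $\SG_n$ in orthogonal matrices}

Let $n\geq 2$, let $d=n(n-1)/2$, and let $X$ be the conjugacy class of
$\sigma_1$ in $\B_n$, which contains all the $\sigma_i$. The
Lawrence--Krammer representation of $\B_n$ has dimension $d$, and it is
faithful when its two parameters are algebraically independent (see
\cite{Bi01} and \cite{K02}). Budney proved that for suitable algebraically
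independent parameters of modulus $1$ it preserves a definite Hermitian form
(see \cite{Bu05}). So we may, and will, regard $\B_n$ as a subgroup of the
unitary group $\mathrm{U}(d)$.

Let $T$ be the set of the $d$ transpositions of $\{1,\ldots,n\}$, and for
$a\in X$ let $c(a)\in T$ be the permutation induced by $a$.

\stat{Remark 3}{If $a,b\in X$ commute and $c(a)=c(b)$, then $a=b$.}

\pf For $n=2$ the set $X$ has one element, so let $n\geq 3$. View $\B_n$ as
the mapping class group of a disk with $n$ punctures. Then $a$ is the
positive half twist of a subdisk containing the two punctures exchanged by
$c(a)$, and $a^2$ is the Dehn twist about the boundary of that subdisk. The
same holds for $b$. Two Dehn twists commute only if their curves can be made
disjoint (see \cite{FM12}, Fact 3.9). Two disjoint curves that enclose the
same two punctures bound an annulus without punctures, and so they are
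isotopic. Hence the subdisks are isotopic, and $a=b$.
\qed

Let $M$ be the space of complex $d\times d$ matrices, regarded as a real
vector space of dimension $2d^2$, with the inner product
\[
\langle P,Q\rangle=\tfrac1d\,\mathrm{Re}\,\tr(PQ^*).
\]
Unitary matrices have length $1$, and $\B_n$ acts on $M$ orthogonally by
conjugation. It acts also on $\R^T$, by conjugating the transpositions that
index the standard basis $(e_c)_{c\in T}$. With Kronecker products taken
over $\R$, put
\[
E=\R^T\otimes M\otimes M,\qquad v(a)=e_{c(a)}\otimes a\otimes a.
\]
Let $D$ be the product of the inner products of the three factors, and
define $K$ by
\[
K(e_c\otimes P\otimes P',\;e_{c'}\otimes Q\otimes Q')
=\langle PQ-QP,\;P'Q'-Q'P'\rangle .
\]
The right-hand side is linear in each of the four matrices, so this does
define a bilinear form on $E$. (When expanded it consists of four traces,
each of which contracts $P\otimes P'$ with $Q\otimes Q'$ along a Brauer
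diagram.)

\stat{Frame Lemma for Braids}{These data make a definite frame for $X$.}

\pf The form $D$ is positive definite and invariant, and $v$ is
equivariant. The form $K$ is invariant, because conjugation preserves
products and the inner product of $M$. It is symmetric, because exchanging
its arguments changes the sign of both $PQ-QP$ and $P'Q'-Q'P'$.

We have $D(a,b)=\langle a,b\rangle^2$ if $c(a)=c(b)$, and $D(a,b)=0$
otherwise. This gives $(f1)$, and with Remark 3 it gives $(f2)$. Lastly,
\[
K(a,b)=\langle ab-ba,\;ab-ba\rangle,
\]
which gives $(f3)$, since two braids commute iff their matrices do.
\qed

The dimension of $E$ is $d(2d^2)^2=4d^5$, and $\mathrm{U}(d)$ is a subgroup
of $\mathrm{O}(2d)$. By the Isomorphism Lemma and the Faithfulness of
$\rho_z\oplus\pi$ we obtain our main result.

\stat{Linearity of $\SG_n$}{For every $n\geq 2$ and $d=n(n-1)/2$, the
singular braid group $\SG_n$ is isomorphic to a subgroup of
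$\mathrm{O}(8d^5+2d)$. Hence the singular braid monoid $\SM_n$ is
isomorphic to a monoid of orthogonal matrices of the same size.}

Explicitly, on $E'$ the crossing $\sigma_i$ is represented by
$\lambda(\sigma_i)$, and the singular crossing $\tau_i$ by
\[
(I-2h_{(\sigma_i,0)})(I-2h_{(\sigma_i,1)}).
\]
On the remaining $2d$ dimensions $\sigma_i$ acts by its Lawrence--Krammer
matrix, and $\tau_i$ acts as the identity.

\section{Frames for groups without unipotents}

If we don't ask for a definite frame, unitarity can be replaced by a weaker
assumption. A subgroup of $\mathrm{GL}_d(\C)$ is {\it without unipotents}
when $I$ is its only element all of whose eigenvalues are $1$.

\stat{General Frame Lemma}{If $G\subseteq\mathrm{GL}_d(\C)$ is without
unipotents, and $X$ is a union of finitely many conjugacy classes of $G$,
then $X$ has a frame.}

\pf For $g\in G$ let
\[
\nu(g)=\sum_{k=1}^d\bigl(|\tr g^k-d|^2+|\tr g^{-k}-d|^2\bigr).
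\]
This function is constant on conjugacy classes, and $\nu(g^{-1})=\nu(g)$. If
$\nu(g)=0$, then by Newton's identities all the eigenvalues of $g$ are $1$.
So $\nu(g)>0$ for every $g\neq I$, while $\nu(I)=0$.

Only finitely many numbers occur as eigenvalues of elements of $X$.
Commuting matrices can be put in triangular form simultaneously. So for
commuting $a,b\in X$, each eigenvalue of $ab^{-1}$ is a quotient of two of
these numbers. Hence the set $\Lambda$ of the values $\nu(ab^{-1})$, for
distinct commuting $a,b\in X$, is a finite set of positive numbers. Put
\[
D(a,b)=\prod_{\mu\in\Lambda}\Bigl(1-\frac{\nu(ab^{-1})}{\mu}\Bigr)^2,
\qquad K(a,b)=\nu(aba^{-1}b^{-1}).
\]
These functions on $X\times X$ are symmetric, are invariant under
simultaneous conjugation, and satisfy $(f1)$--$(f3)$.

It remains to realize them in a finite-dimensional space. Say that a
function on $X\times X$ has {\it finite rank} when it is a finite sum of
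products of a function of $a$ and a function of $b$. Such functions are
closed under sums, products and complex conjugation. The trace of any fixed
word in $a^{\pm1}$ and $b^{\pm1}$ has finite rank: it contracts the
Kronecker product of the factors $a^{\pm1}$ with the Kronecker product of
the factors $b^{\pm1}$. So $D$ and $K$ have finite rank.

Extend $D$ and $K$ to bilinear forms on the real vector space with basis
$X$. Their radicals are invariant under $G$ and have finite codimension. Let
$E$ be the quotient by the intersection of the two radicals, and let $v(a)$
be the class of $a$. Both forms, and the action of $G$, pass to $E$.
\qed

Complex matrices can be written as real matrices of twice the size. So
Section 6 yields the following.

\stat{Linearity of $A(X)\rtimes G$}{If $G$ is a countable subgroup of
$\mathrm{GL}_d(\C)$ without unipotents, and $X$ is a union of finitely many
conjugacy classes of $G$, then $A(X)\rtimes G$ is isomorphic to a group of
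real matrices.}

The assumption about unipotents cannot be dropped. Let $F$ be a free
subgroup of rank $2$ of $\mathrm{SL}_2(\Z)$ whose nontrivial elements are
all hyperbolic. Let $G$ be $\Z^2\rtimes F\subseteq\mathrm{GL}_3(\Z)$, and
let $X$ be the conjugacy class of a nonzero translation. The elements of $X$
all commute, and $F$ permutes them freely and transitively. So
$A(X)\rtimes G$ contains the wreath product $\Z\wr F$. That group is not
linear, because $F$ is not virtually abelian (see \cite{W73}, Chapter 10).

\section{Representing $\SG$ in real matrices}

For an Artin group of type $A$, $D$ or $E$, Cohen and Wales constructed a
faithful representation by matrices over $\Z[r^{\pm1},t^{\pm1}]$ (see
\cite{CW02}, and also \cite{D03}). Extending Theorem 6.1 of \cite{K02}, they
showed that this representation determines the Charney length, which is the
word length with respect to a certain finite generating set. Namely, if $k$
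and $l$ are the least and the greatest exponent of $t$ in the matrix of $g$,
then the Charney length of $g$ is $\max(l-k,l,-k)$.

We use also the fact that every irreducible Artin group of spherical type
embeds in one of type $A$, $D$ or $E$ (see \cite{Cr99} and \cite{CW02}).

\stat{Unipotence Lemma}{Every Artin group $\B$ of spherical type is
isomorphic to a group of complex matrices without unipotents.}

\pf The property passes to subgroups, and, by taking direct sums of
representations, to finite direct products. So we may assume that $\B$ is of
type $A$, $D$ or $E$. Take the representation above, with $r$ and $t$
algebraically independent complex numbers, and let $d$ be its dimension.

Suppose the matrix of $g$ is $I+Q$ with $Q$ nilpotent. For $m\geq 0$ the
matrix of $g^m$ is $\sum_{j<d}\binom{m}{j}Q^j$. The exponents of $t$ in this
matrix are bounded independently of $m$. So the powers $g^m$ have bounded
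Charney length, and there are only finitely many of them. A unipotent
complex matrix of finite order is $I$, and hence $g=1$.
\qed

The set $X$ of Section 4 is a union of at most $|S|$ conjugacy classes of
$\B$. Combining the Isomorphism Lemma, the Unipotence Lemma and the
Linearity of $A(X)\rtimes G$, we obtain the following.

\stat{Linearity of $\SG$}{For every spherical type, the singular Artin group
$\SG$ and the singular Artin monoid $\SM$ have faithful representations by
real matrices of finite size.}

Since $\SG$ is finitely generated, it follows by the theorems of Mal'cev and
Tits that it is residually finite and Hopfian, and that each of its
subgroups is virtually solvable or contains a free group of rank $2$.

We have made no effort to keep the dimension in Section 7 small. Moreover,
our matrices for $\SG_n$ are built separately for each $n$, whereas in
\cite{DP03} one matrix serves for all the Temperley--Lieb monoids. Are there
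a number $p$ and two $p^2\times p^2$ matrices $R$ and $R'$ such that
\[
\sigma_i\mapsto I_{p^{i-1}}\otimes R\otimes I_{p^{n-i-1}},\qquad
\tau_i\mapsto I_{p^{i-1}}\otimes R'\otimes I_{p^{n-i-1}}
\]
is a faithful representation of $\SG_n$ for every $n$? We leave this
question open.

\end{document}
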